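\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LF}{\mathrm{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{On the $p$-adic slopes of inverted Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 11L05, 11S40}
\keywords{Inverted Kloosterman sums, L-function, Newton polygon, Dwork cohomology}

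\begin{abstract}
Lin and Wan found the $p$-adic slopes of the L-function of the inverted $n$-variable Kloosterman sum for $p\equiv1\bmod(n+1)$, and asked for the slopes at the other primes. We determine them for every prime $p>(n+3)/2$ and for every prime dividing $n+1$. For $p>(n+3)/2$ they do not depend on the parameter of the sum. This bound is optimal: for every prime $p\geq5$ and $n=2p-3$, the first slope jumps at exactly one value of the parameter. At the finitely many remaining primes we give an explicit lower bound for the Newton polygon and decide which of its vertices are attained.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix a finite field $\F_q$ with $q=p^a$ elements, a nontrivial additive character $\psi$ of $\F_q$, and an element $b\in\F_q^*$. By a theorem of Sperber \cite{Spe80}, the L-function of the classical $n$-variable Kloosterman sum has slopes $0,1,\ldots,n$. Here we are concerned with the \emph{inverted Kloosterman sums}
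\[
S_{k,n}(b)=\sum_{\substack{x_1\cdots x_{n+1}=b,\ x_i\in\F_{q^k}^*\\ x_1+\cdots+x_{n+1}\neq0}}
\psi\left(\Tr_k\frac1{x_1+\cdots+x_{n+1}}\right),
\]
which originate in the work of Katz \cite{Kat95}. The map $\Tr_k$ is the trace from $\F_{q^k}$ to $\F_q$. A change of $\psi$ amounts to a change of $b$, so we assume that $\psi=\psi_0\circ\Tr_{\F_q/\F_p}$ for a character $\psi_0$ of $\F_p$. Put $\LF_n(b,T)=\exp(\sum_{k\geq1}S_{k,n}(b)T^k/k)$, and define its nontrivial factor $P(T)$ by
\[
\LF_n(b,T)^{(-1)^{n+1}}=(1-T)^{n+1}\prod_{j=2}^n(1-q^{j-1}T)^{(-1)^{j-1}\binom nj}\cdot P(T).
\]
The \emph{slope sequence} is the multiset of the numbers $\ord_q\alpha$, where $\alpha$ runs over the reciprocal roots of $P$.

Lin and Wan \cite[Theorem 1.3]{LW} proved that, for $p\nmid(n+1)$, the factor $P$ is a polynomial of degree $2n$ whose reciprocal roots have absolute value $q^{n/2}$. They also proved that the slope sequence equals the Hodge sequence $\{0,1,1,\ldots,n-1,n-1,n\}$ exactly when $p\equiv1\bmod(n+1)$. Their paper ends with two problems. The first, square root cancellation for $p\mid(n+1)$, was treated by Fu and Wan \cite{FW}. The second asks for the slope sequence when $p\not\equiv1\bmod(n+1)$, and it is the subject of this paper. These sums are hypergeometric, and Qin and Xu \cite{QX} have computed the slopes of confluent hypergeometric sums whose characters have order dividing $p-1$. For $p\nmid(n+1)$, however, that hypothesis is again the congruence $p\equiv1\bmod(n+1)$.

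Throughout we write $d=n+1$ and $\rho=d/(p-1)$. For $p\nmid d$ and $0\leq j\leq n$, define integers $\kappa_j,r_j,\delta_j$ by
\[
pj=d\kappa_j+r_j,\qquad 0\leq r_j<d,\qquad \delta_j=r_j-j.
\]
For $1\leq j\leq n-1$ put
\[
c_j=1+2(\delta_1+\cdots+\delta_{j-1})+\delta_j+\delta_{j+1}.
\]
Our first theorem applies in particular to all primes $p>n+1$.

\begin{Th}\label{thmA}
Suppose $p\nmid(n+1)$ and $3p\geq2n+5$. For every $b\in\F_q^*$, the slope sequence consists of $\frac{\delta_1}{p-1}$, of $n+\frac{\delta_n}{p-1}$, and, for each $1\leq j\leq n-1$, of the two numbers
\[
\begin{cases}
\displaystyle j+\frac{\delta_j+\delta_{j+1}}{2(p-1)},\quad j+\frac{\delta_j+\delta_{j+1}}{2(p-1)},
&\text{if $\delta_{j+1}<\delta_j$ and $p\mid c_j$},\\[3mm]
\displaystyle j+\frac{\delta_j}{p-1},\quad j+\frac{\delta_{j+1}}{p-1},&\text{otherwise}.
\end{cases}
\]
\end{Th}

If $p\equiv1\bmod(n+1)$, all $\delta_j$ vanish and we recover the sequence of Lin and Wan. Since $0\leq\delta_1+\cdots+\delta_j\leq j(n-j)$, the first alternative can occur only for $p\leq1+n^2/2$. It does occur. For $n=5$ and $p=11$ one has $c_2=c_3=11$, and the slopes are
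\[
\tfrac25,\ \tfrac65,\ \tfrac75,\ \tfrac{21}{10},\ \tfrac{21}{10},\ \tfrac{29}{10},\ \tfrac{29}{10},\ \tfrac{18}5,\ \tfrac{19}5,\ \tfrac{23}5.
\]

To reach smaller primes we need more notation. It is convenient to adjoin the two slopes $-1$ and $0$, and to consider the $q$-adic Newton polygon $\NP(Q)$ of
\[
Q(T)=(1-T/q)(1-T)P(T).
\]
For $0\leq i\leq2n+1$ put
\[
\kappa(i)=\kappa_{\lfloor i/2\rfloor},\qquad \lambda_i=i-1-\rho\kappa(i),\qquad
f_i(x)=\prod_{0\leq l<i}\bigl(x-\lfloor l/2\rfloor\bigr)\in\F_p[x].
\]
Thus
\begin{equation}\label{lam}
\lambda_{2j}=j-1+\frac{\delta_j}{p-1},\qquad \lambda_{2j+1}=j+\frac{\delta_j}{p-1}.
\end{equation}
For $S\subseteq\{0,\ldots,2n+1\}$ let $\lambda(S)=\sum_{i\in S}\lambda_i$. We call $S$ \emph{admissible} if it meets each fibre of the map $i\mapsto\kappa(i)$ in an initial segment of that fibre. We call $S$ \emph{regular} if it is admissible and the $f_i$ with $i\in S$ form a basis of
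\[
\F_p[x]\Big/\prod_{i\in S}\bigl(x+d\kappa(i)\bigr).
\]
These notions depend only on $n$ and $p$.

\begin{Th}\label{thmB}
Suppose $p\nmid(n+1)$, and let $b\in\F_q^*$.
\begin{enumerate}[(i)]
\item The polygon $\NP(Q)$ lies on or above the convex polygon $\Lambda$ with slopes $\lambda_0,\ldots,\lambda_{2n+1}$, and has the same endpoints. For real $\theta$ and $S=\{i:\lambda_i\leq\theta\}$, it passes through the vertex $(|S|,\lambda(S))$ of $\Lambda$ if and only if $S$ is regular.
\item If $p>(n+3)/2$, then $\NP(Q)$ is the lower convex hull of the points $(|S|,\lambda(S))$ with $S$ regular. In particular, the slope sequence is independent of $b$.
\end{enumerate}
\end{Th}

The proof of (ii) lists, for each abscissa, at most three sets $S$ that have to be tested. The bound on $p$ cannot be lowered, as the next theorem shows.

\begin{Th}\label{thmC}
Let $p\geq5$ and $n=2p-3$. The smallest slope of $P$ equals $1$ if $b\neq-1$, and is larger than $1$ if $b=-1$.
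\end{Th}

So no formula in $n$ and $p$ alone gives the slopes at all primes $p\nmid(n+1)$. Nevertheless, Theorem \ref{thmB}(i) determines a positive proportion of them when $p$ is a fixed odd prime and $n$ is large.

\begin{Cor}\label{cor}
Suppose $p\nmid(n+1)$, and let $N$ be a positive integer with $N+1\leq\frac{(n+1)(p-2)}{p(p-1)}$. For every $b\in\F_q^*$, the $N$ smallest slopes of $P$ are $1,2,\ldots,N$.
\end{Cor}

Finally we consider the primes dividing $n+1$. Let $m$ be the prime-to-$p$ part of $n+1$.

\begin{Th}\label{thmD}
Suppose $n\geq2$, $p\mid(n+1)$ and $q\equiv1\bmod m$. Then $P$ is a polynomial with slope sequence $\{1,2,\ldots,n-1\}$, with one exception. If $p=2$, $n\equiv1\bmod4$ and $b=1$, the slope $(n+1)/2$ must be removed from this list.
\end{Th}

Outside the exceptional case, $Q$ is a polynomial for every $q$ by \cite{FW}. The congruence on $q$ is then no restriction, because a finite extension of $\F_q$ does not change its slopes. When $m\mid(p-1)$ and $n+1>2m$, the slopes in Theorem \ref{thmD} can also be obtained from \cite{QX}.

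Section \ref{sec2} recalls the part of Dwork's theory that we use, and shows how the Newton polygon of a semilinear map can be read from the principal minors of its matrix. In Section \ref{sec3} we compute the Frobenius matrix to first order, on a lattice which differs from the usual Hodge lattice, and deduce the theorems.

We close with some related work. Non-ordinary Newton polygons governed by the remainders of multiples of $p$ were found for other families, at large primes, by Sperber \cite{Spe84}, Zhu \cite{Zhu} and Wei \cite{Wei}. The last paper also uses the Artin--Hasse splitting function and determinants of Vandermonde type. For algebraic degrees of inverted Kloosterman sums see \cite{LW2,Kys}, and for their analogues over semisimple algebras see \cite{WZ}.

\section{Preliminaries on Dwork operators}\label{sec2}

\subsection{The associated toric sum}
The following reduction is taken from \cite{LW} and, for $p\mid d$, from \cite{FW}. Put $b'=(-1)^db$ and
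\[
S_k^*=\sum_{\substack{x_i,y,z\in\F_{q^k}^*\\ x_1\cdots x_d=b'(yz)^m}}\psi\bigl(\Tr_k(x_1+\cdots+x_d+y+z)\bigr).
\]
The sum of $\psi(\Tr_k(y+z-yzt))$ over $y,z\in\F_{q^k}^*$ is $1$ for $t=0$, and $1+q^k\psi(\Tr_k(1/t))$ otherwise. Take $t=x_1+\cdots+x_d$, sum over $x_1\cdots x_d=b$, and use $-yzx_i$, $y^{d/m}$, $z^{d/m}$ as new variables. Since $\psi\circ\Tr_k$ is invariant under $p$-th powers, we get $S_k^*=q^kS_{k,n}(b)+(q^k-1)^n$. Equivalently,
\begin{equation}\label{toric}
Q(qT)=\exp\Bigl((-1)^{n+1}\sum_{k\geq1}S_k^*\,T^k/k\Bigr).
\end{equation}

\subsection{Dwork's trace formula}
Let $K$ be the unramified extension of degree $a$ of $\Q_p(\zeta_p)$, let $\OO$ be its ring of integers, and let $\sigma$ be the Frobenius automorphism of $K/\Q_p(\zeta_p)$. We write $\ord$ for $\ord_p$. Let
\[
E(t)=\exp\Bigl(\sum_{l\geq0}t^{p^l}/p^l\Bigr)=\sum_uE_ut^u\in\Z_p[[t]]
\]
be the Artin--Hasse series. Thus $E_u=0$ for $u<0$ and $E_u=1/u!$ for $0\leq u<p$. Let $\pi\in\Q_p(\zeta_p)$ be the zero of $\sum_l t^{p^l}/p^l$ with $\ord\pi=1/(p-1)$ and $E(\pi)=\psi_0(1)$. Put $\varpi=\pi^{p-1}$, so that $\ord\varpi=1$.

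We work with Laurent series over $K$ in $x_1,\ldots,x_n,y,z$. Let $\hat b$ be the Teichm\"uller lift of $b'$, and set
\[
x_d=\frac{\hat b\,(yz)^m}{x_1\cdots x_n},\qquad X_i=\pi x_i,\qquad Y=\pi y,\qquad Z=\pi z.
\]
By a \emph{monomial} we mean a product $M=X^uY^vZ^w$ with $(u,v,w)\in\Z_{\geq0}^{d+2}$. Its degree is the sum of these $d+2$ exponents. The exponent lattice of the torus is $\Z^{d+2}/\Z(1,\ldots,1,-m,-m)$. If a class lies in the real cone spanned by the unit vectors, its representative with $\min u_i=0$ has nonnegative entries. Hence every lattice point of this cone comes from a monomial.

Let $\Psi$ be the operator which discards the terms whose exponent is not divisible by $p$, divides the other exponents by $p$, and applies $\sigma^{-1}$ to the coefficients. Then
\begin{equation}\label{Psi}
\Psi(M^p)=\varpi^{\deg M}M
\end{equation}
for every monomial $M$. Put
\[
\Theta=E(X_1)\cdots E(X_d)E(Y)E(Z),\qquad \Phi=\Psi\circ\Theta.
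\]
We let $\Phi$ act on series supported in the cone. By \eqref{toric}, Dwork's trace formula (see \cite{AS,Wan}) reads
\begin{equation}\label{trace}
Q(qT)=\prod_{i=0}^{d+1}\det(1-q^iT\Phi^a)^{(-1)^i\binom{d+1}i}.
\end{equation}
The Fredholm determinant is defined through principal minors, so it does not depend on how the basis vectors attached to the lattice points are scaled.

\subsection{The Artin--Hasse coefficients modulo $p$}
For an integer $t<p$ define
\[
F_t(s)=\sum_{u\geq0}E_{pu+t}s^u\in\F_p[[s]],\qquad \ell(s)=s+s^p+s^{p^2}+\cdots.
\]

\begin{Lemma}\label{AH}
For $t<p$ and $v\geq0$ we have
\[
F_{t-v}(s)=F_t(s)\prod_{0\leq l<v}\bigl(t-\ell(s)-l\bigr).
\]
Moreover, all leading principal minors of the matrix $(E_{pu-v})_{v,u\geq0}$ are $p$-adic units.
\end{Lemma}

\begin{proof}
Logarithmic differentiation of $E$ gives $uE_u=\sum_{l\geq0}E_{u-p^l}$ for all $u\in\Z$. Modulo $p$ this says that $tF_t=F_{t-1}+\ell(s)F_t$, and the formula follows by induction. Now take $t=0$. The polynomials $\prod_{l<v}(x-l)$ with $v\leq N$ form a basis of $\F_p[x]/(x^{N+1})$. Since $F_0(0)=1$ and $-\ell(s)$ is a uniformizer of $\F_p[[s]]$, the series $F_0,F_{-1},\ldots,F_{-N}$ form a basis modulo $s^{N+1}$.
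\end{proof}

\subsection{Newton polygons and principal minors}
Let $\varphi$ be a $\sigma^{-1}$-linear map, given on a basis by $\varphi(e_i)=\sum_{i'}A_{ii'}e_{i'}$. Denote by $\NP(A)$ the $q$-adic Newton polygon of $\det(1-T\varphi^a)$. Write $A_{S,S'}$ for the submatrix with rows $S$ and columns $S'$, and $A_S$ for $A_{S,S}$. By the Cauchy--Binet formula, the coefficient of $(-T)^t$ in $\det(1-T\varphi^a)$ is
\begin{equation}\label{CB}
\sum_{|S_1|=\cdots=|S_a|=t}\ \prod_{l=1}^a\sigma^l\bigl(\det A_{S_l,S_{l+1}}\bigr),\qquad S_{a+1}=S_1.
\end{equation}
The first consequence is standard.

\begin{Lemma}\label{hodge}
Suppose $A$ is obtained from a matrix $B$ over $\OO$ by multiplying the $i$-th column by an element of valuation $\mu_i$. If the index set is infinite, suppose $\mu_i\to\infty$. Then $\NP(A)$ lies on or above the convex polygon with slopes $\mu_i$. It passes through the vertex belonging to $S=\{i:\mu_i\leq\theta\}$ if and only if $\det B_S$ is a unit.
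\end{Lemma}

\begin{proof}
A minor with column set $S'$ has valuation at least $\sum_{i\in S'}\mu_i$. Among sets of cardinality $|S|$, this sum is smallest for $S'=S$ only. Now apply \eqref{CB}.
\end{proof}

We also need information at the vertices which are not attained. The next lemma provides it. Its key step is a valuation-theoretic form of the fact, due to Lin and Sturmfels \cite[Proposition 7]{LS}, that the cyclic products of the entries of a matrix are integral over its principal minors. The matrix $A'$ below is the classical principal pivot transform, and the scaling by cycle means is familiar from tropical linear algebra; compare \cite{AGM}.

\begin{Lemma}\label{minors}
Let $A$ be a finite invertible matrix over $K$, and let $H$ be the lower convex hull of the points $(|S|,\ord\det A_S)$. If each vertex of $H$ comes from only one set $S$, then $\NP(A)=H$.
\end{Lemma}

\begin{proof}
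We may adjoin to $K$ roots of $\pi$ fixed by $\sigma$. Fix a vertex of $H$, coming from $S$, and a line of rational slope which supports $H$ at this vertex only. It suffices to show that $\NP(A)$ lies on or above every such line and contains the vertex. After multiplying $A$ by a rational power of $\pi$, we may assume that the line is horizontal. Then
\begin{equation}\label{strict}
\ord\det A_{S'}>\ord\det A_S\qquad\text{for all }S'\neq S.
\end{equation}

Let $A_1$ have the same $i$-th column as $A$ for $i\in S$, and as the identity matrix for $i\notin S$. Define $A_2$ by the opposite choice, and put $A'=A_1^{-1}A_2$. The matrix $A_1\cdot(1\,|\,A')$ is a column permutation of $(1\,|\,A)$, and $\det A_1=\det A_S$. Comparing maximal minors, we see that the minors of $A$ other than $\det A_S$ are $\pm\det A_S$ times the nonempty minors of $A'$. Principal minors correspond to principal minors. By \eqref{strict}, every nonempty principal minor of $A'$ has positive valuation.

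Conjugating $A$ by a diagonal matrix of rational powers of $\pi$ conjugates $A'$ by the same matrix, and changes neither $\NP(A)$ nor the principal minors. We claim that after such a conjugation all entries of $A'$ have positive valuation. Give the arc $i\to i'$ the weight $\ord A'_{ii'}$ whenever this entry is nonzero. If there is no directed cycle, $A'$ is strictly triangular up to a permutation, and the claim is clear. Otherwise let $w$ be the least mean weight of a cycle, loops included. After $w$ is subtracted from all weights there is no negative cycle. Using the least weight of a path ending at $i$ as a potential, we can therefore conjugate so that all entries have valuation at least $w$. The arcs of weight exactly $w$ contain a cycle. A shortest such cycle, say of length $t$, has no chord of weight $w$. Hence the principal minor on its vertices has valuation exactly $tw$. So $w>0$, which proves the claim.

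Now every minor of $A$ other than $\det A_S$, principal or not, has valuation larger than $\ord\det A_S$. By \eqref{CB}, every coefficient of $\det(1-T\varphi^a)$ has $\ord_q$ at least $\ord\det A_S$, with equality in degree $|S|$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec3}

Until subsection \ref{subD} we assume $p\nmid d$, so that $m=d$.

\subsection{Proof of Theorem \ref{thmB}(i) and Corollary \ref{cor}}
The variables satisfy
\begin{equation}\label{rel}
(YZ)^d=\tau X_1\cdots X_d,\qquad \tau=\pi^d/\hat b,\qquad \ord\tau=\rho.
\end{equation}
For $M=X^uY^vZ^w$ let $j(M)=\min(v,w)$, and call $M$ \emph{normal} if $j(M)<d$. Each lattice point of the cone comes from exactly one normal monomial, and each monomial is a normal one times a nonnegative power of $\tau$. Let $R$ be the ring of series $\sum a_MM$ over normal $M$, with $a_M\in\OO$ and $a_M\to0$.

Let $M$ be normal and $\kappa=\kappa_{j(M)}$. By \eqref{rel} we have $M^p=\tau^\kappa M^\sharp$, where
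\begin{equation}\label{sharp}
M^\sharp=X_1^{pu_1+\kappa}\cdots X_d^{pu_d+\kappa}\,Y^{pv-d\kappa}Z^{pw-d\kappa}
\end{equation}
is normal. Put $\tau_1=\sigma^{-1}(\tau)$. By \eqref{Psi},
\[
M':=\Psi(M^\sharp)=\varpi^{\deg M}\tau_1^{-\kappa}M,
\]
and $\Psi$ kills the normal monomials which are not of the form $M^\sharp$. Let $R'$ be the module of all series $\sum a_MM'$ with $a_M\in\OO$, with no decay condition. As $\kappa<p$, it is a closed bounded submodule of $R\otimes K$. For $\xi\in R$, the coefficients of $\Theta\xi$ on the normal monomials lie in $\OO$. Hence $\Phi(R)\subseteq R'$, and $\Phi^a$ is completely continuous on $R\otimes K$.

We next pass to cohomology, following Adolphson and Sperber \cite{AS}. Let $\partial_0,\ldots,\partial_d$ be the derivations given on $M=X^uY^vZ^w$ by
\[
\partial_0M=(v-w)M,\qquad \partial_iM=(v+du_i)M\quad(1\leq i\leq d).
\]
They form a basis of the invariant derivations of the torus. Put $\gamma_l=\sum_{i\leq l}\pi^{p^i}/p^i=-\sum_{i>l}\pi^{p^i}/p^i$ and
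\[
h(t)=\sum_{l\geq0}h_lt^{p^l},\qquad h_l=p^l\gamma_l\pi^{-p^l}.
\]
Then $h_0=1$ and $\ord h_l\geq p^l-1$. Dwork's operators
\[
D_0=\partial_0+h(Y)-h(Z),\qquad D_i=\partial_i+h(Y)+d\,h(X_i)\quad(1\leq i\leq d)
\]
preserve $R$, commute with each other, and satisfy $\Phi D_i=pD_i\Phi$. Let
\[
V=R\Big/\sum_iD_iR,\qquad e_i=Y^{\lceil i/2\rceil}Z^{\lfloor i/2\rfloor}\quad(0\leq i\leq2n+1).
\]

\begin{Lemma}\label{coh}
The $\OO$-module $V$ is free with basis $e_0,\ldots,e_{2n+1}$, and
\[
Q(T)=\det\bigl(1-T(\Phi/p)^a\mid V\otimes K\bigr).
\]
\end{Lemma}

\begin{proof}
We have $R/\pi R=\F_q[X_1,\ldots,X_d,Y,Z]/((YZ)^d)$. For the filtration of this ring by degree, the leading parts of the $D_i$ are the multiplications by $Y-Z$ and $Y+dX_i$. Since $p\nmid d$, these linear forms are a regular sequence with quotient $\F_q[Y]/(Y^{2d})$. So the Koszul complex of the $D_i$ on $R/\pi R$ has homology only in degree zero, with basis $(e_i)$. As $R$ is $\pi$-adically complete and torsion free, the same holds over $\OO$ by successive approximation. The maps $q^i\Phi^a$ in degree $i$ form an endomorphism of the Koszul complex of $R\otimes K$, and \eqref{trace} gives the formula for $Q$.
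\end{proof}

The following proposition is the main computation of the paper. Let $\ida=(p,\tau)\subset\OO$, an ideal of valuation $\min(1,\rho)$. For $0\leq\kappa\leq p$ put $J_\kappa=\lceil d\kappa/p\rceil$, so that $\kappa_j=\kappa$ exactly when $J_\kappa\leq j<J_{\kappa+1}$. For $\kappa<p$ we have $0\leq pJ_\kappa-d\kappa<p$, and therefore
\begin{equation}\label{W}
W_\kappa(s):=F_\kappa(-s/d)^dF_{-d\kappa}(s)^2
=\frac{s^{2J_\kappa}}{\kappa!^{\,d}\,(pJ_\kappa-d\kappa)!^{\,2}}+\text{higher terms}.
\end{equation}

\begin{Prop}\label{frob}
In $V\otimes K$ we have $\Phi(e_i)=\sum_{i'}B_{ii'}\,\varpi^{i'}\tau_1^{-\kappa(i')}e_{i'}$ with $B_{ii'}\in\OO$. Modulo $\ida$, the entry $B_{ii'}$ is the coefficient of $s^{i'}$ in
\[
W_\kappa(s)\,f_i\bigl(-d\kappa-\ell(s)\bigr),\qquad \kappa=\kappa(i').
\]
\end{Prop}

\begin{proof}
We first describe how $X_l'=\varpi X_l$, $Y'=\varpi Y$ and $Z'=\varpi Z$ act on $R'$. Let $M$ be normal and $\kappa=\kappa_{j(M)}$. Clearly $X_l'M'=(X_lM)'$. If $YM$ is normal, then
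\[
Y'M'=\tau_1^{\kappa_{j(YM)}-\kappa}(YM)'.
\]
Otherwise $YM=\tau M_1$ with $j(M_1)=0$ and $\deg M_1=\deg M+1-d$. In that case $Y'M'=\tau\varpi^d\tau_1^{-\kappa}M_1'$, which lies in $\tau R'$ because $\kappa\rho\leq d$. The same holds for $Z'$. So $R'$ is stable under these multiplications. Writing $\mathcal A=(\OO/\ida)[[X_1',\ldots,X_d',Y',Z']]$, we obtain an isomorphism of $\mathcal A$-modules
\[
R'/\ida R'\cong\bigoplus_{\kappa=0}^{p-1}(Y'Z')^{J_\kappa}\mathcal A\big/(Y'Z')^{J_{\kappa+1}}\mathcal A.
\]
It sends $M'$ to the monomial with the same exponents in the summand $\kappa_{j(M)}$.

The series $g(t)=\varpi h(t/\varpi)=\sum_lh_l\varpi^{1-p^l}t^{p^l}$ has coefficients in $\OO$ and linear term $t$. Modulo $p$ it is $\F_p$-linear. Hence the operators $\varpi D_i$ preserve $R'$, and on $R'/\ida R'$ they act as multiplication by $g(Y'-Z')$ and $g(Y'+dX_i')$. These elements are unit multiples of $Y'-Z'$ and $Y'+dX_i'$ in $\mathcal A$. The substitution $Y'=Z'=s$, $X_l'=-s/d$ therefore gives
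\begin{equation}\label{quot}
R'\Big/\Bigl(\ida R'+\sum_i\varpi D_iR'\Bigr)\cong
\bigoplus_{\kappa=0}^{p-1}s^{2J_\kappa}(\OO/\ida)[s]\big/\bigl(s^{2J_{\kappa+1}}\bigr).
\end{equation}
The element $e_i'=\varpi^i\tau_1^{-\kappa(i)}e_i$ goes to $s^i$ in the summand $\kappa(i)$, so the $e_i'$ form a basis of \eqref{quot}. Since $R'$ is $\ida$-adically complete, it follows that $R'=\sum_i\OO e_i'+\sum_i\varpi D_iR'$. Thus the class in $V\otimes K$ of an element of $R'$ has integral coordinates in the basis $(e_i')$, and \eqref{quot} computes them modulo $\ida$.

It remains to find the image in \eqref{quot} of $\Phi(e_i)\in R'$. Write $e_i=Y^{v_0}Z^{w_0}$. By \eqref{sharp}, the coefficient of $M'$ in $\Phi(e_i)$ is congruent modulo $\tau$ to
\[
E_{pu_1+\kappa}\cdots E_{pu_d+\kappa}\,E_{pv-d\kappa-v_0}\,E_{pw-d\kappa-w_0},\qquad \kappa=\kappa_{j(M)}.
\]
To get the component $\kappa$, we multiply this by $(-s/d)^{u_1+\cdots+u_d}s^{v+w}$ and sum over all exponents with $J_\kappa\leq\min(v,w)<J_{\kappa+1}$. This restriction may be dropped. Indeed, the product above vanishes if $\min(v,w)<J_\kappa$, and $s^{v+w}$ vanishes in \eqref{quot} if $\min(v,w)\geq J_{\kappa+1}$. So the component is
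\[
F_\kappa(-s/d)^d\,F_{-d\kappa-v_0}(s)\,F_{-d\kappa-w_0}(s).
\]
By Lemma \ref{AH} this equals $W_\kappa(s)f_i(-d\kappa-\ell(s))$.
\end{proof}

Let $A$ be the matrix of $\Phi/p$ in the basis $(e_i)$. Then $\NP(Q)=\NP(A)$. The matrix $A$ is obtained from $B$ by multiplying the $i$-th column by an element of valuation $\lambda_i$, so
\begin{equation}\label{AB}
\ord\det A_S=\lambda(S)+\ord\det B_S.
\end{equation}

\begin{Prop}\label{reg}
If $S$ is regular, then $\det B_S$ is a unit. If $S$ is admissible but not regular, then $\ord\det B_S\geq\min(1,\rho)$. Every initial segment $\{0,\ldots,t-1\}$ is regular.
\end{Prop}

\begin{proof}
Let $S$ be admissible, with $t_\kappa$ elements in the fibre over $\kappa$. These are the integers $i'$ with $2J_\kappa\leq i'<2J_\kappa+t_\kappa$. For $f\in\F_p[x]$, consider the coefficients of these powers $s^{i'}$ in $W_\kappa(s)f(-d\kappa-\ell(s))$. By \eqref{W}, they are linear coordinates on $\F_p[x]/((x+d\kappa)^{t_\kappa})$. The points $-d\kappa\in\F_p$ are distinct. By Proposition \ref{frob} and the Chinese remainder theorem, $\det B_S$ is congruent modulo $\ida$ to an element of $\F_p$ which is nonzero exactly when $S$ is regular. The last assertion holds because $\deg f_i=i$.
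\end{proof}

A set $\{i:\lambda_i\leq\theta\}$ is admissible, since $\lambda_i$ increases along each fibre. Theorem \ref{thmB}(i) now follows from Lemma \ref{hodge} and Proposition \ref{reg}.

To prove Corollary \ref{cor}, note that an index $i$ with $\kappa=\kappa(i)\geq1$ satisfies
\[
\lambda_i\geq2J_\kappa-1-\rho\kappa>\kappa d\Bigl(\frac2p-\frac1{p-1}\Bigr)-1\geq N.
\]
The other indices are those with $i<2J_1$. For them $\lambda_i=i-1$, and $2J_1>N+1$. So each initial segment with at most $N+2$ elements is a regular set defining a vertex of $\Lambda$. The slopes of $Q$ therefore begin with $-1,0,1,\ldots,N$. \qed

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}(ii)}
The hypothesis of Theorem \ref{thmB}(ii) means $\rho<2$, and that of Theorem \ref{thmA} means $\rho\leq3/2$. We assume $\rho<2$, which forces $p$ to be odd.

Call $j\in\{0,\ldots,n-1\}$ a \emph{descent} if $r_{j+1}<r_j$, or equivalently if $\delta_{j+1}<\delta_j$. The index $0$ is not a descent. The difference $r_{j+1}-r_j$ equals $r_1-d$ at a descent and $r_1$ elsewhere. By \eqref{lam},
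\begin{equation}\label{drop}
\lambda_{2j+1}-\lambda_{2j+2}=
\begin{cases}
\varepsilon:=(d-r_1+1)/(p-1),&\text{if $j$ is a descent},\\
(1-r_1)/(p-1)\leq0,&\text{otherwise}.
\end{cases}
\end{equation}

\begin{Lemma}\label{desc}
If there is a descent, then $\varepsilon<\min(1,\rho)$. If there are two consecutive descents and $\rho\leq3/2$, then $2\varepsilon\leq1$, with equality only for $\rho=3/2$. If $\rho>3/2$, then $r_1=p$ and $\varepsilon=\rho-1$, and there are no three consecutive descents.
\end{Lemma}

\begin{proof}
Since $1\leq r_j\leq d-1$ for $j\geq1$, a run of $t$ consecutive descents forces $t(d-r_1)\leq d-2$. Let $p>d$. A descent gives $r_1\geq2$ and $p\geq d+2$, so $\varepsilon<\rho<1$. Two consecutive descents give $2\varepsilon\leq\rho<1$.

Let $p<d$. Then $r_1=p$ and $\varepsilon=\rho-1$, which gives the first two assertions. Three consecutive descents force $2d\leq3p-2$. As $p$ is odd, this implies $2d\leq3p-3$, that is, $\rho\leq3/2$.
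\end{proof}

\begin{Lemma}\label{cj}
If $j$ is a descent, the set $S=\{0,1,\ldots,2j,2j+2\}$ is admissible. It is regular if and only if $p\nmid c_j$.
\end{Lemma}

\begin{proof}
At a descent $\kappa_{j+1}>\kappa_j$, so $S$ is admissible. Put $f_S=\prod_{i\in S}(x+d\kappa(i))$. Both $f_S$ and $f_{2j+2}$ are monic of degree $2j+2$, and $f_0,\ldots,f_{2j}$ span the polynomials of degree at most $2j$. So $S$ is regular exactly when the coefficient of $x^{2j+1}$ in $f_{2j+2}-f_S$ is nonzero. Since $-d\kappa_l\equiv r_l\bmod p$, this coefficient is
\[
2\sum_{l<j}r_l+r_j+r_{j+1}-2\sum_{l\leq j}l=c_j.\qedhere
\]
\end{proof}

Divide the indices into the blocks $I_{-1}=\{0\}$, $I_j=\{2j+1,2j+2\}$ for $0\leq j\leq n-1$, and $I_n=\{2n+1\}$. By \eqref{lam} and \eqref{drop},
\begin{equation}\label{gap}
\min_{i\in I_{j+1}}\lambda_i-\max_{i\in I_j}\lambda_i=1-\varepsilon\cdot\#\{\text{descents among }j,\,j+1\}.
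\end{equation}

\subsubsection*{The case $\rho\neq3/2$}
Let $H$ be the polygon attached to $A$ in Lemma \ref{minors}. We shall show that each vertex of $H$ comes from a single set, and that this set is regular. By Lemma \ref{minors} and \eqref{AB}, this proves Theorem \ref{thmB}(ii).

By Lemma \ref{desc}, the number \eqref{gap} is positive unless $\rho>3/2$ and both $j$ and $j+1$ are descents. In that situation we merge $I_j$ and $I_{j+1}$ into one block. Let $\theta$ be the mean of the $\lambda_i$ on this block, and put $\eta=\rho-3/2\in(0,1/2)$. Then
\begin{equation}\label{table}
\begin{array}{c|c|cccc|c}
i&2j&2j+1&2j+2&2j+3&2j+4&2j+5\\ \hline
\lambda_i-\theta&\eta-1&\eta&-1/2&1/2&-\eta&1-\eta
\end{array}
\end{equation}
Neither $j-1$ nor $j+2$ is a descent, so merged blocks do not overlap. The minimum on the merged block is attained in $I_j$ and the maximum in $I_{j+1}$. Hence, after merging, all values $\lambda_i$ on a block are smaller than all values on the next block. Moreover, by \eqref{drop} with $r_1=p$, the indices not shown in \eqref{table} satisfy $|\lambda_i-\theta|\geq2-\eta$.

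If $t$ is the first index of a block, or $t=2n+2$, then $\{0,\ldots,t-1\}$ defines a vertex of $\Lambda$ and is regular. It therefore gives a vertex of $H$, and no other set gives this vertex. It remains to study $H$ over a single block with two or four elements.

Let $\theta$ be the mean of the $\lambda_i$ on the block. It is the slope of the chord joining the two vertices of $H$ at the ends of the block. Let $w(S)$ be the height of the point $(|S|,\lambda(S))$ above the line containing this chord, and put $S_0=\{i:\lambda_i<\theta\}$. Then
\begin{equation}\label{toggle}
w(S)=w(S_0)+\sum_{i\in S\triangle S_0}|\lambda_i-\theta|,
\end{equation}
where $\triangle$ is the symmetric difference. Only sets with $w(S)<0$ can give further vertices over the block. We list them.

For a block $I_j$ with two elements, $w(S_0)=-\frac12|\lambda_{2j+1}-\lambda_{2j+2}|$, and each term of the sum in \eqref{toggle} is at least $|w(S_0)|$. So $S_0$ is the only possible set with $w(S)<0$. If $j$ is not a descent, $S_0$ is an initial segment and is regular. If $j$ is a descent, $S_0$ is the set of Lemma \ref{cj} and $w(S_0)=-\varepsilon/2$. When $p\nmid c_j$, it is regular and gives a vertex. When $p\mid c_j$, Proposition \ref{reg} and Lemma \ref{desc} give $\ord\det B_{S_0}>\varepsilon/2$, and $H$ is the chord over this block.

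For a block with four elements, $w(S_0)=-1/2-\eta>-1$. By \eqref{table} and \eqref{toggle}, a set with $w(S)<0$ is one of the following:
\begin{enumerate}[(a)]
\item $S_0$ or $S_0\triangle\{2j+1,2j+4\}$;
\item $S_0$ with one of $2j+4$, $2j+2$, $2j$ removed;
\item $S_0$ with one of $2j+1$, $2j+3$, $2j+5$ added.
\end{enumerate}
The values of $w(S)-w(S_0)$ are $0,2\eta$ in (a), and $\eta,1/2,1-\eta$ in each of (b) and (c). So sets of the same cardinality in this list have different heights. A set with $w(S)<0$ is admissible. Otherwise we could replace some $i\in S$ by $i-1\notin S$ in the same fibre, which would lower $w$ by $1$ and bring it below $w(S_0)$. If such a set is not regular, then $\ord\det B_S\geq1$, and its point $(|S|,\ord\det A_S)$ lies above the chord.

In both cases each vertex of $H$ comes from a single set, which is regular. Thus $\NP(Q)=H$. For $\rho<3/2$ no blocks are merged. The slopes of $H$ over $I_j$, $0\leq j\leq n-1$, are then $\lambda_{2j+1}$ and $\lambda_{2j+2}$, except that both are replaced by their mean when $j$ is a descent and $p\mid c_j$. Removing $\lambda_0=-1$ and $\lambda_1=0$, we obtain Theorem \ref{thmA} from \eqref{lam}.

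\subsubsection*{The case $\rho=3/2$}
Write $p=2\nu+1$ and $d=3\nu$. Since $p\nmid d$ we have $p\geq5$, so $\nu\geq2$ and $\nu\not\equiv1\bmod3$. We claim that $p$ divides no $c_j$.

From $\delta_{d-l}=-\delta_l$ we get $c_{n-j}=c_j$. So we may assume $j\leq n/2$, and then $j+1<2\nu$. Put $u_l=3\kappa_l-2l$ and $U_l=u_0+\cdots+u_l$. As $2d\equiv-3\bmod p$, we have $2\delta_l\equiv u_l$, and hence
\[
2c_j\equiv2+U_{j-1}+U_{j+1}\pmod p.
\]
Now $\kappa_l=\lfloor(2l+\lfloor l/\nu\rfloor)/3\rfloor$. According as $l\equiv0,1,2\bmod3$, this gives $u_l=0,-2,-1$ for $l<\nu$, and $u_l=0,1,-1$ for $\nu\leq l<2\nu$. Since $\nu\not\equiv1\bmod3$, it follows that $U_0=0$, $U_2=-3$, $U_{\nu-1}=-\nu$, and
\[
-\nu-1\leq U_l\leq-2\qquad(1\leq l<2\nu).
\]
So $2+U_{j-1}+U_{j+1}$ lies between $-2\nu$ and $-1$, which proves the claim.

By Lemma \ref{desc}, the numbers \eqref{gap} are nonnegative. The $\lambda_i$ are therefore put in nondecreasing order by interchanging $2j+1$ and $2j+2$ at each descent $j$. So every vertex of $\Lambda$ comes from an initial segment or from a set as in Lemma \ref{cj}. All these sets are regular by the claim. Theorem \ref{thmB}(i) gives $\NP(Q)=\Lambda$, which is the assertion of both theorems in this case. \qed

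\subsection{Proof of Theorem \ref{thmC}}
Here $d=2p-2\geq8$, $\rho=2$, $b'=b$ and $\kappa_j=\lfloor j/2+j/d\rfloor$. Thus $\kappa_1=0$, $\kappa_2=1$, and $\kappa_j\leq j-2$ for $j\geq3$. It follows that
\[
\lambda_0=-1,\qquad\lambda_1=0,\qquad\lambda_2=\lambda_4=1,
\]
and that all other $\lambda_i$ are at least $2$. By Theorem \ref{thmB}(i), every slope of $P$ is at least $1$.

We have $f_2=x^2$ and $f_4=x^2(x-1)^2$. Also $-d\equiv2\bmod p$, and \eqref{W} gives $W_0=1+\cdots$ and $W_1=s^4/4+\cdots$. By Proposition \ref{frob},
\[
B_{i0}\equiv B_{i1}\equiv0,\qquad B_{i2}\equiv B_{i4}\equiv1\pmod\pi\qquad(i=2,4).
\]
So $\det B_{\{0,1,2,4\}}$ is not a unit. By Lemma \ref{hodge}, at most one slope of $P$ equals $1$. Consequently the slope $1$ occurs if and only if the coefficient of $T^3$ in $Q$ is a unit.

All $3\times3$ minors of $A$ are integral. They vanish modulo $\pi$ unless the column set is $\{0,1,2\}$ or $\{0,1,4\}$. In passing from $B$ to $pA$, column $2$ is multiplied by $\varpi^2$, and column $4$ by $\varpi^4\tau_1^{-1}=\varpi^2\sigma^{-1}(\hat b)$. Modulo $\pi$, the four minors indexed by these two sets therefore form a nonzero multiple of
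\[
\begin{pmatrix}1&b^{1/p}\\1&b^{1/p}\end{pmatrix}.
\]
By \eqref{CB}, the coefficient of $T^3$ reduces to a nonzero multiple of the norm of $1+b$ from $\F_q$ to $\F_p$. It is a unit exactly when $b\neq-1$. \qed

\subsection{Proof of Theorem \ref{thmD}}\label{subD}
Now $p\mid d$ and $d\geq3$, so $d\geq2m$. Equality holds exactly when $p=2$ and $n\equiv1\bmod4$.

The degree and the weights of $P$ follow from the theory of Katz. Let $G(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x)$. By orthogonality,
\[
S_1^*=\frac1{q-1}\sum_\chi\overline\chi(b')\,G(\chi)^d\,G(\overline\chi^{\,m})^2.
\]
Let $\xi$ run over the nontrivial characters with $\xi^m=1$, and put $\Gamma=\prod_\xi G(\xi)^2=\pm q^{m-1}$. We apply the Hasse--Davenport product formula to $G(\overline\chi^{\,m})$, and use that $G(\chi)^2G(\overline\chi)^2$ is $q^2$ for $\chi\neq1$ and $1$ for $\chi=1$. With $t=b'm^{2m}$ this gives
\[
S_1^*=(-1)^n(1+q)+\frac{q^2}\Gamma\cdot\frac1{q-1}\sum_\chi\overline\chi(t)\,G(\chi)^{d-2}\prod_\xi G(\overline\chi\xi)^2.
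\]
The last average is $(-1)^n$ times the trace of Frobenius at $t$ on the hypergeometric sheaf $\mathcal H$ of type $(d-2,2m-2)$ whose two lists of characters are the trivial character $d-2$ times and each $\xi$ twice \cite[\S8.2]{Kat90}. The same computation applies over every $\F_{q^k}$, with $\Gamma^k$ in place of $\Gamma$. By \eqref{toric},
\[
P(T)=\det\bigl(1-q\Gamma^{-1}T\,\mathrm{Frob}\mid\mathcal H_t\bigr).
\]

The two lists are disjoint, so \cite[Theorem 8.4.2]{Kat90} gives the following. If $d>2m$, then $\mathcal H$ is lisse on $\mathbb G_m$, of rank $d-2$ and pure of weight $d+2m-5$. If $d=2m$, the same holds away from $t=1$. In that case $\mathcal H$ is extended across $1$ by direct image, and the local monodromy there is a tame pseudoreflection with determinant given by $\prod_\xi\xi^2=1$. It is thus unipotent with a single nontrivial Jordan block, of size two.

Note that $t=b$ when $d=2m$. Hence, outside the exceptional case, $P$ has $n-1$ reciprocal roots, all of weight $n$. In the exceptional case, Deligne's theorem on the weights of the monodromy filtration \cite[1.8.4]{Del} shows that $P$ has one reciprocal root of weight $n-1$ and $n-3$ of weight $n$.

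We turn to the slopes. This time we write the relation between the variables as
\[
X_1\cdots X_d=\tau'(YZ)^m,\qquad \tau'=\hat b\,\pi^{d-2m}\in\OO.
\]
As a basis we use the set $\mathcal M$ of monomials $X^uY^vZ^w$ with $\min u_i=0$. For $M=X^uY^vZ^w$ and $\widetilde M=X^{\tilde u}Y^{\tilde v}Z^{\tilde w}$ in $\mathcal M$, formula \eqref{Psi} shows that the coefficient of $\widetilde M$ in $\Phi(M)$ is $C_{M\widetilde M}\,\varpi^{\deg\widetilde M}$, where
\[
\sigma(C_{M\widetilde M})=\sum_{l\geq0}(\tau')^l\,E_{p\tilde v-ml-v}\,E_{p\tilde w-ml-w}\prod_{i=1}^dE_{p\tilde u_i+l-u_i}.
\]
If $d>2m$, the terms with $l\geq1$ vanish modulo $\pi$, and we put $N=n$. If $d=2m$, these terms vanish unless $2\tilde v\geq m$ and $2\tilde w\geq m$. As $m$ is odd, that requires $\deg\widetilde M\geq m+1$, and we put $N=m$.

In both cases, for $N'\leq N$, the restriction of $C$ to the monomials of degree at most $N'$ is congruent modulo $\pi$ to the corresponding restriction of the $(d+2)$-fold tensor power of $(E_{pu-v})_{v,u}$. By Lemma \ref{AH}, the matrix $(E_{pu-v})$ is a product of a lower and an upper triangular matrix over $\Z_p$, both with units on the diagonal. The set of exponents under consideration is closed under lowering a coordinate, so the tensor power of this factorization restricts to it. Hence each of these restrictions of $C$ has unit determinant.

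By Lemma \ref{hodge}, the slopes of $\det(1-T\Phi^a)$ smaller than $N+1$ are the numbers $\deg M\leq N$ with $M\in\mathcal M$. We have
\[
(1-s)^{d+1}\sum_{M\in\mathcal M}s^{\deg M}=(1-s)^{d+1}\frac{1-s^d}{(1-s)^{d+2}}=1+s+\cdots+s^n.
\]
So \eqref{trace} shows that the slopes of $Q(qT)$ smaller than $N+1$ are $0,1,\ldots,N$. In other words, the slopes of $P$ smaller than $N$ are $1,\ldots,N-1$, each occurring once. For $d>2m$ this is the theorem.

Let $d=2m$. Then $p=2$, so $P$ has rational coefficients, and $\alpha\mapsto q^n/\alpha$ permutes its reciprocal roots of weight $n=2m-1$. If $b\neq1$, the slopes $1,\ldots,m-1$ are thus accompanied by $m,\ldots,2m-2$, and this accounts for all $n-1$ roots. If $b=1$, the unique reciprocal root of weight $n-1$ is real. It equals $\pm q^{m-1}$ and has slope $m-1$. The slopes $1,\ldots,m-2$ then belong to roots of weight $n$, and are accompanied by $m+1,\ldots,2m-2$. This accounts for all $n-2$ roots, and only the slope $m=(n+1)/2$ is missing. \qed

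\begin{remark}
For the primes $p\leq(n+3)/2$ not dividing $n+1$, we have not determined the whole slope sequence. By Theorem \ref{thmC}, a complete answer there must involve $b$. It would be interesting to find the generic Newton polygon in this range, and to classify the pairs $(n,p)$ for which the polygon is constant in $b$.
\end{remark}

\end{document}
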